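\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,booktabs}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Minimal transversals, Euler's product\\ and projective geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
How many minimal transversals can an $n$-vertex hypergraph of rank $k$ have?
Asymptotically exact answers were known for graphs (Moon and Moser) and for $k\ge n/2$ (Sperner).
We give such answers for infinitely many ranges in between.
For real $q>1$ and $k\sim\frac{q-1}{2q}\,n$, the number of minimal transversals is at most
$\bigl(\prod_{j\ge1}(1-q^{-j})+o(1)\bigr)\binom{n}{\lfloor n/2\rfloor}$,
and this bound can be attained if and only if $q$ is a prime power.
The proof rests on a rank-sensitive form of the LYM inequality, in which equality holds exactly for perfect matroid designs.
The inequality also yields a randomized enumeration algorithm for every fixed rank.
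Its running time is $O(1.681^n)$ for rank $4$, $O(1.735^n)$ for rank $5$, and $O^*((2-(\pi^2/6-o(1))/k)^n)$ for large rank $k$, improving on monotone local search.
\end{abstract}

\section{Introduction}

Let $H=(V,E)$ be a hypergraph on $n$ vertices. A set $T\subseteq V$ is a \emph{transversal}, or \emph{hitting set}, if it meets every hyperedge. It is \emph{minimal} if none of its proper subsets does. The \emph{rank} of $H$ is the size of its largest hyperedge. We write $M(n,k)$ for the maximum number of minimal transversals of an $n$-vertex hypergraph of rank at most $k$. No algorithm that lists minimal transversals can have a worst-case running time below $M(n,k)$, and a basic aim of exact exponential enumeration is to bound such quantities by matching algorithms and constructions.

\medskip\noindent{\bf Prior to our work.}
The function $M(n,k)$ is understood at the two ends of the range of $k$. For graphs, $M(n,2)=\Theta(3^{n/3})$ \cite{MM60,MM65}. Minimal transversals form an antichain, so Sperner's theorem \cite{Sp28} gives
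\[
M(n,k)\le B_n:=\binom{n}{\lfloor n/2\rfloor},
\]
and a complete uniform hypergraph attains this bound once $k>n/2$.

For rank $3$, Lonc and Truszczy\'nski \cite{LT08} proved the upper bound $O(1.6702^n)$. Cochefert, Couturier, Gaspers and Kratsch \cite{CCGK} gave enumeration algorithms for all fixed ranks. They also gave the lower bound $\binom{2k-1}{k}^{\lfloor n/(2k-1)\rfloor}$, which comes from disjoint complete hypergraphs. Monotone local search, due to Fomin, Gaspers, Lokshtanov and Saurabh \cite{FGLS}, lowered the upper bound to $(2-1/k)^{n+o(n)}$. For $3\le k\le(1/2-\varepsilon)n$, these bounds do not determine even the order of magnitude of $M(n,k)$. For $k=n/4$, say, they leave it between $\Omega(2^n/n)$ and $B_n=\Theta(2^n/\sqrt n)$.

\medskip\noindent{\bf Our techniques and results.}
For real $q>1$, let
\[
\Phi(q)=\prod_{j\ge1}(1-q^{-j})\qquad\text{and}\qquad \gamma(q)=\frac{q-1}{2q}\enspace.
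\]
As $q$ ranges over $(1,\infty)$, the number $\gamma(q)$ ranges over $(0,1/2)$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $q>1$ be real and let $k=\gamma(q)n+o(n)$.
\begin{enumerate}
\item[(i)] $M(n,k)\le(\Phi(q)+o(1))B_n$.
\item[(ii)] If $q$ is a prime power and $k\ge\gamma(q)n+\sqrt{n\ln n}$, then $M(n,k)=(\Phi(q)+o(1))B_n$.
\item[(iii)] If $q$ is not a prime power, then $\limsup_{n\to\infty}M(n,k)/B_n<\Phi(q)$.
\end{enumerate}
\end{theorem}

Thus, at ranks just above $n/4$, $n/3$, $3n/8$ and $2n/5$, the ratio $M(n,k)/B_n$ tends to $0.2887\ldots$, $0.5601\ldots$, $0.6885\ldots$ and $0.7603\ldots$, respectively. At rank $5n/12$, which corresponds to $q=6$, the bound cannot be reached. The problem has no algebra in its statement, but every hypergraph that comes close to the bound contains a three-dimensional projective geometry of order $q$ after contraction and restriction.

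Section~\ref{s:lower} contains three further results.
\begin{itemize}
\item If $k=n/2-R$ with $\ln n\ll R\ll n$, then $M(n,k)=(1-(2+o(1))R/n)B_n$.
\item Theorem~\ref{thm:main} has a counterpart for hypergraphs of arbitrary rank with a bounded number of hyperedges.
\item $M(n,k)$ has the order of Sperner's bound if and only if $k=\Omega(n)$.
\end{itemize}

All our upper bounds come from one inequality, proved in Section~\ref{s:general}. It bounds from below the probability that the random greedy algorithm produces a given minimal transversal. In Section~\ref{s:fixed} it gives the bounds and running times of Table~\ref{tab:fixed}, whose bases are within $1.7\%$ of those of the lower bounds. We do not determine the growth rate of $M(n,k)$ for any fixed $k\ge3$, nor the correct constant in Theorem~\ref{thm:main}(iii).

\begin{table}[tb]
\centering
\begin{tabular}{c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
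\toprule
Rank & Lower bound \cite{CCGK} & This paper & \cite{FGLS} & \cite{CCGK}\\
\midrule
3 & 1.5848 & 1.597 & 1.6667 & 1.6755\\
4 & 1.6618 & 1.681 & 1.7500 & 1.8863\\
5 & 1.7114 & 1.735 & 1.8000 & 1.9538\\
6 & 1.7467 & 1.773 & 1.8334 & 1.9779\\
7 & 1.7734 & 1.802 & 1.8572 & 1.9893\\
8 & 1.7943 & 1.824 & 1.8750 & 1.9947\\
9 & 1.8112 & 1.841 & 1.8889 & 1.9974\\
10 & 1.8253 & 1.855 & 1.9000 & 1.9987\\
\bottomrule
\end{tabular}
\medskip
\caption{\label{tab:fixed}Bases of exponential bounds on $M(n,k)$. The last three columns are upper bounds.}
\end{table}

\medskip\noindent{\bf Other related work.}
Combining a random order with Jensen's inequality is the method of the Satisfiability Coding Lemma of Paturi, Pudl\'ak and Zane \cite{PPZ}, and of Radhakrishnan's proof of Br\'egman's theorem \cite{Ra97}. Here we order only the vertices outside the transversal. Algebraic and random constructions related to ours have been used for Tur\'an systems by Frankl and R\"odl \cite{FR85} and by Pikhurko \cite{Pi25}.

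The number of \emph{minimum} transversals has been studied in connection with depth-three circuits for Majority \cite{GPPST}. For rank $3$ and transversal number $n/2$, Gurumukhani et al.\ \cite{GKPRST} proved the tight bound $6^{n/4}$, which is better than ours in that case. Lecomte and Ramakrishnan \cite{LR26} constructed non-monotone formulas that accept a large part of one layer of the cube. Miltersen, Radhakrishnan and Wegener \cite{MRW} studied the largest blow-up in converting a CNF to a DNF. Running times measured against the size of the output are a separate question; see \cite{FK96} for an algorithm and \cite{KKW} for a reduction from satisfiability.

\section{Preliminaries}\label{s:prelim}

We assume that no hyperedge is empty, since otherwise there is no transversal. A set of vertices is \emph{independent} if it contains no hyperedge, and \emph{dependent} otherwise. The minimal transversals are the complements of the maximal independent sets, and we count the latter. A \emph{circuit} is an inclusion-minimal dependent set. We abbreviate $J\cup\{v\}$ to $J+v$ and $J\setminus\{v\}$ to $J-v$.

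Let $J$ be independent. A vertex $v\notin J$ is \emph{blocked} by $J$ if $J+v$ is dependent, and \emph{free} for $J$ otherwise. We denote the number of free vertices by $U(J)$.

For matroids we follow Oxley \cite{Ox11}. A \emph{perfect matroid design} \cite{YME} is a matroid in which any two flats of the same rank have the same size. Uniform matroids, projective geometries and affine geometries are examples.

\begin{lemma}\label{lem:matroid}
Suppose that $I+v$ contains exactly one circuit whenever $I$ is a maximal independent set and $v\notin I$. Then the independent sets form a matroid.
\end{lemma}
\begin{proof}
Let $C\ne C'$ be circuits and let $v\in C\cap C'$. If $(C\cup C')-v$ were independent, it would extend to a maximal independent set $I$, and $I+v$ would contain two circuits. Hence the circuit elimination axiom holds. \qed
\end{proof}

We use the Veblen--Young theorem in the following form.

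\begin{theorem}[\cite{VY08}; see {\cite[Section 6.1]{Ox11}}]\label{thm:vy}
Consider a finite simple matroid of rank $4$ in which every line has exactly $q+1\ge3$ points and any two lines in a common plane meet. Then $q$ is a prime power, and the matroid is the projective geometry $\mathrm{PG}(3,q)$.
\end{theorem}

We also use the inequalities of Chernoff, Hoeffding and Pinsker. By Hoeffding's inequality, only $o(B_n)$ subsets of $V$ have a size that differs from $n/2$ by more than $n^{2/3}$. All other subsets, and their sizes, are called \emph{balanced}. The notation $O^*$ hides polynomial factors.

\section{Hypergraphs of arbitrary rank}\label{s:general}

\subsection{Weight}

Let $I$ be a maximal independent set of size $s$. For each $v\notin I$, fix a smallest circuit contained in $I+v$. This circuit contains $v$, so it has the form $Z_v+v$ with $Z_v\subseteq I$. For $1\le j\le s$, set
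\[
u_j(I)=j+\sum_{v\notin I}\left(1-\binom{s-j}{|Z_v|}\Big/\binom{s}{|Z_v|}\right),
\qquad
w(I)=\prod_{j=1}^{s}\frac{u_j(I)}{j}\enspace.
\]
We call $w(I)$ the \emph{weight} of $I$.

If the rank is at most $k$, then $|Z_v|\le r:=\min(k-1,s)$. The ratio $\binom{s-j}{t}/\binom{s}{t}$ is non-increasing in $t$. Therefore
\begin{equation}\label{eq:ubar}
u_j(I)\le\bar u_j:=j+(n-s)(1-\beta_j),
\qquad\text{where }\ \beta_j=\binom{s-j}{r}\Big/\binom{s}{r}\enspace,
\end{equation}
and
\begin{equation}\label{eq:W}
w(I)\le W(n,k,s):=\prod_{j=1}^{s}\frac{\bar u_j}{j}
=\binom ns\prod_{j=1}^{s}\left(1-\frac{n-s}{n-s+j}\,\beta_j\right).
\end{equation}

\subsection{Algorithm}

The algorithm \textsc{Greedy} starts from $J=\emptyset$ and applies two rules.

\medskip\noindent\textbf{Rule 0.} No vertex is free for $J$. Return $J$.

\medskip\noindent\textbf{Rule 1.} Otherwise, add a uniformly random free vertex to $J$.

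\medskip\noindent
The result is a maximal independent set. The sequence of vertices added is called the \emph{run}.

For an ordering of a maximal independent set $I$, let $S_j$ be the set of its last $j$ vertices, and put
\[
U_j=U(I\setminus S_j),\qquad
\widetilde U_j=j+|\{v\notin I: Z_v\cap S_j\ne\emptyset\}|\enspace.
\]
If $Z_v$ avoids $S_j$, then $I\setminus S_j$ blocks $v$. So, for a uniformly random ordering of $I$,
\begin{equation}\label{eq:key}
U_j\le\widetilde U_j\qquad\text{and}\qquad \E\,\widetilde U_j=u_j(I)\enspace.
\end{equation}

\begin{theorem}\label{thm:lym}
\textsc{Greedy} returns each maximal independent set $I$ with probability at least $1/w(I)$. Consequently,
\begin{equation}\label{eq:lym}
\sum_I\frac1{w(I)}\le1\enspace,
\end{equation}
where the sum is over all maximal independent sets. Equality holds in \eqref{eq:lym} if and only if the independent sets form a perfect matroid design.
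\end{theorem}
\begin{proof}
Let $|I|=s$. A given ordering of $I$ is the run with probability $\prod_{j=1}^s1/U_j$. Take expectations over a uniformly random ordering. By two applications of Jensen's inequality and by \eqref{eq:key}, the probability of returning $I$ is
\[
s!\;\E\prod_{j=1}^s\frac1{U_j}
\;\ge\; s!\,\exp\Bigl(-\sum_{j=1}^s\E\ln U_j\Bigr)
\;\ge\; s!\prod_{j=1}^s\frac1{\E\,U_j}
\;\ge\;\frac1{w(I)}\enspace.
\]
These probabilities sum to $1$, which gives \eqref{eq:lym}. Equality holds exactly when $U_j=\widetilde U_j=u_j(I)$ for every $I$, every ordering of $I$ and every $j$.

Assume equality. Suppose that $I+v$ contains a circuit $C\ne Z_v+v$, and choose $a\in Z_v\setminus C$. Then $I-a$ blocks $v$, so $U_1<\widetilde U_1$ for the orderings that end in $a$. This is a contradiction, and Lemma~\ref{lem:matroid} shows that we have a matroid. Let $s$ be its rank and let $i<s$. The closure of an independent set $J$ has $n-U(J)$ elements, so all $i$-subsets of one basis have closures of the same size. Two bases that differ by a single exchange share an $i$-subset, and any two bases are joined by a sequence of exchanges. Hence all flats of rank $i$ have the same size.

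Conversely, in a matroid a subset of a basis $I$ blocks $v\notin I$ exactly when it contains $Z_v$, so $U_j=\widetilde U_j$. In a perfect matroid design, $U_j$ also does not depend on the ordering. \qed
\end{proof}

\begin{corollary}\label{cor:W}
A hypergraph of rank at most $k$ satisfies $\sum_I1/W(n,k,|I|)\le1$. In particular, $M(n,k)\le\max_s W(n,k,s)$.
\end{corollary}

The corollary contains several known bounds. Since $W(n,k,s)\le\binom ns$, it refines the LYM inequality \cite{Lu66}. For $k=2$ we have $W(n,2,s)=(n/s)^s$, which is Nielsen's bound \cite{Ni02} when $s$ divides $n$. For $s=k$ we have $W(n,k,k)=\binom nk\bigl(1-\frac{n-k}{k(n-k+1)}\bigr)$, which gives de Caen's bound \cite{dC83} on the Tur\'an number $T(n,k+1,k)$.

\section{Hypergraphs of fixed rank}\label{s:fixed}

For fixed $k\ge2$, define
\[
G_k(\rho)=\int_0^1\ln\bigl(1+\rho\,(1+y+\dots+y^{k-2})\bigr)\,dy,
\qquad
\ln\alpha_k=\sup_{\rho\ge0}\frac{G_k(\rho)}{1+\rho}\enspace.
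\]
The enumeration algorithm calls \textsc{Greedy} $\lceil2n\alpha_k^{\,n}\rceil$ times. It stores the results in a trie and outputs the complement of each new one.

\begin{theorem}\label{thm:fixed}
For all $n$ and all $k\ge2$ we have $M(n,k)\le\alpha_k^{\,n}$. With probability at least $1-e^{-n}$, the algorithm above lists all minimal transversals of a hypergraph of fixed rank $k$, and it uses $O^*(\alpha_k^{\,n})$ time and space. As $k\to\infty$,
\[
\alpha_k=2-\frac{\pi^2/6+o(1)}{k}\enspace.
\]
\end{theorem}
\begin{proof}
We show that $W(n,k,s)\le\alpha_k^{\,n}$. This is clear for $s=0$, so let $s\ge1$ and $\rho=(n-s)/s$. Write $(a)_i=a(a-1)\cdots(a-i+1)$.

The number $1-\beta_j$ is the probability that $r$ draws without replacement from an $s$-set hit a fixed $j$-subset. Splitting according to the first hit gives
\[
1-\beta_j=\frac js\sum_{i=0}^{r-1}\frac{(s-j)_i}{(s-1)_i},
\qquad\text{so}\qquad
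\frac{\bar u_j}{j}=1+\rho\sum_{i=0}^{r-1}\frac{(s-j)_i}{(s-1)_i}\enspace.
\]
Let $y$ be uniform in $[0,1]$ and, given $y$, let $m$ be binomial with parameters $s-1$ and $y$. Then $m$ is uniform in $\{0,\dots,s-1\}$, and $\E[(m)_i\mid y]=(s-1)_i\,y^i$. Jensen's inequality, applied conditionally on $y$, yields
\[
\frac1s\ln W(n,k,s)=\E\ln\Bigl(1+\rho\sum_{i=0}^{r-1}\frac{(m)_i}{(s-1)_i}\Bigr)\le G_k(\rho)\enspace.
\]
Since $s=n/(1+\rho)$, we get $W(n,k,s)\le\alpha_k^{\,n}$. Corollary~\ref{cor:W} now bounds $M(n,k)$. By Theorem~\ref{thm:lym}, the probability that some solution is missed is at most $2^ne^{-2n}\le e^{-n}$.

For the asymptotics, put $p=1/(1+\rho)$. Summing the geometric series gives
\[
\frac{G_k(\rho)}{1+\rho}=p\ln\frac1p+(1-p)\ln\frac1{1-p}
+p\int_0^1\ln\Bigl(1-\frac{\rho\,y^{k-1}}{1+\rho-y}\Bigr)dy\enspace.
\]
The integral is never positive. Substitute $y=e^{-t/(k-1)}$. By dominated convergence, $k-1$ times the integral tends to $\int_0^\infty\ln(1-e^{-t})\,dt=-\pi^2/6$, uniformly for $p$ in a compact subinterval of $(0,1)$. So the supremum is approached at $p=1/2+o(1)$, and it equals $\ln2-(\pi^2/12+o(1))/k$. \qed
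\end{proof}

Since $G_k$ is concave, the function $G_k(\rho)/(1+\rho)$ is unimodal. For $k=3,\dots,10$, its maximum lies near $\rho=1.45$, $1.34$, $1.28$, $1.23$, $1.20$, $1.18$, $1.16$ and $1.15$, respectively. Table~\ref{tab:fixed} lists the values of $\alpha_k$, obtained by numerical quadrature and rounded up.

\section{Hypergraphs of linear rank}\label{s:linear}

Throughout this section, $q>1$ is a fixed real number, $x=1/q=1-2\gamma(q)$, and $k=\gamma(q)n+o(n)$.

\subsection{Upper bound}

\begin{lemma}\label{lem:euler}
For each fixed $j\ge1$ we have $\bar u_j=(1-x^j+o(1))\,n/2$, uniformly over balanced $s$. Moreover, $\max_sW(n,k,s)\le(\Phi(q)+o(1))B_n$.
\end{lemma}
\begin{proof}
For balanced $s$ and large $n$ we have $r=k-1$, and
\[
\beta_j=\prod_{i=0}^{j-1}\frac{s-k+1-i}{s-i}=x^j+o(1)\enspace.
\]
With \eqref{eq:ubar}, this proves the first claim. All factors of the last product in \eqref{eq:W} lie in $[0,1]$. Keeping only the first $\ell$ of them gives
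\[
W(n,k,s)\le\Bigl(\prod_{j=1}^{\ell}(1-x^j)+o(1)\Bigr)B_n
\]
for every fixed $\ell$. If $s$ is not balanced, then $W(n,k,s)\le\binom ns=o(B_n)$. Letting $\ell\to\infty$ completes the proof. \qed
\end{proof}

Theorem~\ref{thm:main}(i) follows from Lemma~\ref{lem:euler} and Corollary~\ref{cor:W}.

\subsection{Extremal hypergraphs}

We now prove Theorem~\ref{thm:main}(iii). Assume that, for infinitely many $n$, there is a hypergraph of rank at most $k$ with $(\Phi(q)-o(1))B_n$ maximal independent sets. We must show that $q$ is a prime power. All limits below are taken along these values of $n$.

The first step is to show that almost all runs of \textsc{Greedy} end as they would in a perfect matroid design. Given $\delta>0$, call a run with result $I$ \emph{$\delta$-regular} if it satisfies the following conditions.
\begin{enumerate}
\item[R1] The set $I$ is balanced.
\item[R2] $|U_j-(1-x^j)n/2|\le\delta n$ for $1\le j\le5$.
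\item[R3] For all but at most $\delta n$ vertices $v\notin I$, there is a set $Z\subseteq S_4$ such that, for every $A\subseteq S_4$, the set $(I\setminus S_4)\cup A$ blocks $v$ if and only if $Z\subseteq A$.
\end{enumerate}

\begin{lemma}\label{lem:regular}
There is a sequence $\delta_n\to0$ such that the run of \textsc{Greedy} is $\delta_n$-regular with probability $1-o(1)$.
\end{lemma}
\begin{proof}
Let $\mathcal F$ be the family of balanced maximal independent sets. Then $|\mathcal F|=(\Phi(q)-o(1))B_n$. By Lemma~\ref{lem:euler}, we have $W(n,k,s)\le(1+o(1))|\mathcal F|$ for all $s$.

Let $\mu$ be the distribution of the run. Let $\nu$ be the distribution of a uniformly random ordering of a uniformly random $I\in\mathcal F$. Expectations in this proof refer to $\nu$, and $s=|I|$. The relative entropy of $\nu$ with respect to $\mu$ is
\begin{equation}\label{eq:kl}
0\le D(\nu\,\|\,\mu)=\E\ln\frac{\prod_{j=1}^sU_j}{|\mathcal F|\,s!}
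=\E\ln\frac{W(n,k,s)}{|\mathcal F|}+\E\sum_{j=1}^s\ln\frac{U_j}{\bar u_j}\enspace.
\end{equation}
The first term on the right is at most $o(1)$. Conditionally on $I$, each summand of the second term has non-positive expectation, by \eqref{eq:ubar}, \eqref{eq:key} and Jensen's inequality. Hence $D(\nu\,\|\,\mu)=o(1)$. By Pinsker's inequality, the total variation distance between $\mu$ and $\nu$ tends to $0$. So it is enough to prove the lemma for $\nu$, under which R1 always holds.

Fix $j\le5$ and let $Y=U_j/\bar u_j$. From \eqref{eq:kl} we also get $\E\ln Y\ge-o(1)$. Since $\E\,Y\le1$, it follows that $\E[Y-1-\ln Y]\le o(1)$. The function $y-1-\ln y$ is non-negative, convex, and zero only at $y=1$. Thus $Y\to1$ in probability, and Lemma~\ref{lem:euler} gives R2.

Next, $\E\,Y\ge1+\E\ln Y\ge1-o(1)$, whereas $\E[\widetilde U_j/\bar u_j]\le1$. As $\bar u_j\le n$, this implies $\E[\widetilde U_j-U_j]=o(n)$. The difference $\widetilde U_j-U_j$ counts the vertices $v\notin I$ that are blocked by $I\setminus S_j$ although $Z_v$ meets $S_j$.

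Given $I$, the vertices in any $j$ prescribed positions of the ordering form a set with the same distribution as $S_j$. We apply this to each of the $15$ non-empty sets of positions among the last four. It follows that the expected number of vertices $v\notin I$ for which $Z=Z_v\cap S_4$ fails the condition in R3 is $o(n)$. Markov's inequality gives R3. \qed
\end{proof}

In the second step we stop the run four vertices before its end and sample a bounded number of the remaining vertices. On the sample, the approximate statement R3 becomes exact.

\begin{lemma}\label{lem:sample}
For every $\varepsilon\in(0,1-x)$, there are an integer $N$ and a matroid of rank $4$ on $N$ elements in which, for $0\le i\le4$, the size of every flat of rank $i$ is within $\varepsilon N$ of $x^{4-i}N$.
\end{lemma}
\begin{proof}
Fix $N\ge16/\varepsilon$ such that $2(N+1)^4e^{-\varepsilon^2N/2}<1/2$. In what follows, $N$ is constant and $n\to\infty$. We say \emph{regular} for $\delta_n$-regular.

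Execute \textsc{Greedy} until the current set $J$ first satisfies $U(J)\le(1-x^{9/2})\,n/2$. The number of free vertices decreases along a run. So, by R2, in a regular run we stop at $J=I\setminus S_4$ when $n$ is large. Now draw $v_1,\dots,v_N$ independently and uniformly from $V\setminus J$, and let $X$ be the set of vertices drawn. Call $A\subseteq X$ \emph{$J$-independent} if $J\cup A$ is independent.

Let $a_1,\dots,a_i$ be distinct vertices outside $J$ such that $J\cup\{a_1,\dots,a_i\}$ is independent. Call this tuple \emph{bad} for $J$ if no regular run passes through $J$ at the stopping time and continues with $a_1,\dots,a_i$. Given $J$, the probability that $i$ prescribed sample points are $a_1,\dots,a_i$ equals
\[
|V\setminus J|^{-i}\le\prod_{t=0}^{i-1}\frac1{U(J\cup\{a_1,\dots,a_t\})}\enspace.
\]
The right-hand side is the probability that \textsc{Greedy} continues from $J$ with $a_1,\dots,a_i$. A run that continues with a bad tuple is not regular. By Lemma~\ref{lem:regular} and a union bound, with probability $1-o(1)$ no tuple of at most five sample points is bad, the empty tuple included. Consequently, the following statements all hold with probability $1-o(1)$.
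\begin{enumerate}
\item[(a)] $|V\setminus J|=n/2+o(n)$, and $v_1,\dots,v_N$ are distinct.
\item[(b)] No subset of $X$ of size $5$ is $J$-independent.
\item[(c)] If $A\subseteq X$ is $J$-independent and $|A|=i\le4$, then the fraction of the vertices of $V\setminus J$ that are not free for $J\cup A$ is $x^{4-i}+o(1)$.
\item[(d)] If $B\subseteq X$ is $J$-independent, $|B|=4$ and $v\in X\setminus B$, then exactly one subset of $B+v$ is minimal with the property of not being $J$-independent.
\end{enumerate}
Statements (a)--(c) follow from R1, R2 and the fact that a regular run ends exactly four steps after $J$. For (d), condition on $J$ and on the four sample points that form $B$. By R3, only $o(n)$ vertices are exceptional for $J\cup B$. Each other sample point $v$ is uniform in $V\setminus J$, so it is exceptional with probability $o(1)$. If it is not exceptional, then the unique minimal set is $Z+v$.

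Finally, fix at most four indices, and condition on $J$ and on the corresponding set $A$ of sample points. Suppose that $A$ is $J$-independent, and count the other sample points that are not free for $J\cup A$. By Hoeffding's inequality, this count differs from its mean by more than $\varepsilon N/2$ with probability at most $2e^{-\varepsilon^2N/2}$. By the choice of $N$, with probability at least $1/2$ no choice of indices shows such a deviation. For large $n$ we may therefore fix an outcome in which, in addition, (a)--(d) hold.

For a $J$-independent set $A$ of size $i\le4$, let $\mathrm{cl}(A)$ consist of $A$ and the vertices of $X$ that are blocked by $J\cup A$. Then
\[
\bigl|\,|\mathrm{cl}(A)|-x^{4-i}N\,\bigr|\le\varepsilon N/2+4+o(1)\le\varepsilon N\enspace.
\]
If $i\le3$, then $|\mathrm{cl}(A)|\le(x+\varepsilon)N<N$, so $A$ is not maximal. With (b), this shows that all maximal $J$-independent subsets of $X$ have size $4$. By (d) and Lemma~\ref{lem:matroid}, the $J$-independent subsets of $X$ form a matroid. Its flats are the sets $\mathrm{cl}(A)$. \qed
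\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}(iii)]
Take the matroid of Lemma~\ref{lem:sample}. A flat of rank $i$ has $(x^{4-i}-x^4\pm2\varepsilon)N$ non-loop elements. These are partitioned into parallel classes, each of size $(x^3-x^4\pm2\varepsilon)N$. For small $\varepsilon$, the number of points of this flat in the simplified matroid is therefore
\[
\frac{x^{4-i}-x^4}{x^3-x^4}+O(\varepsilon)=\frac{q^i-1}{q-1}+O(\varepsilon)\enspace,
\]
where the hidden constant depends only on $q$. This number is an integer and $\varepsilon$ is arbitrary. The case $i=2$ shows that $q$ is an integer, so $q\ge2$. For small enough $\varepsilon$, every line then has exactly $q+1$ points and every plane has exactly $q^2+q+1$ points.

Within a plane, each point lies on $(q^2+q)/q=q+1$ lines. Let $L$ be a line of the plane and let $p$ be a point of the plane outside $L$. The $q+1$ lines joining $p$ to the points of $L$ are distinct, so they are all the lines of the plane through $p$. Hence any two lines in a common plane meet. By Theorem~\ref{thm:vy}, $q$ is a prime power. \qed
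\end{proof}

\section{Lower bounds}\label{s:lower}

The matching constructions are random samples from projective spaces. In this section, $s=\lfloor n/2\rfloor$ unless stated otherwise.

\begin{lemma}\label{lem:linear}
Let $q$ be a prime power and let $1\le k\le s$. Let $\eta$ be the probability that a binomial variable with parameters $s$ and $1-1/q$ is at least $k$. There is a random $n$-vertex hypergraph of rank at most $k$ whose expected number of maximal independent sets is at least $(1-n\eta)\,\Phi(q)B_n$, and whose expected number of hyperedges is at most $k\binom nk/\binom sk$.
\end{lemma}
\begin{proof}
Assign independent uniform vectors of $\mathbb F_q^{\,s}$ to the vertices. The hyperedges are the minimal linearly dependent sets of at most $k$ vertices.

Fix a set $I$ of size $s$. Its vectors form a basis with probability $\prod_{j=1}^s(1-q^{-j})\ge\Phi(q)$, and then $I$ is independent. Condition on such a basis. The coordinates of the vector of a vertex $v\notin I$ in this basis are independent and uniform. With probability $1-\eta$, at most $k-1$ of them are non-zero, and then $I+v$ contains a hyperedge. So $I$ is a maximal independent set with probability at least $(1-n\eta)\Phi(q)$. There are $B_n$ choices of $I$.

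The vectors of a hyperedge of size $\ell$ satisfy a linear relation in which every coefficient is non-zero. Since $\binom s\ell(q-1)^\ell\le q^s$, the expected number of hyperedges of size $\ell\le k$ is at most
\[
\binom n\ell(q-1)^\ell q^{-s}\le\binom n\ell\Big/\binom s\ell\le\binom nk\Big/\binom sk\enspace.
\]
Summing over $\ell$ completes the proof. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}(ii)]
The binomial variable in Lemma~\ref{lem:linear} has mean at most $\gamma(q)n$. If $k\ge\gamma(q)n+\sqrt{n\ln n}$, then Hoeffding's inequality gives $\eta\le n^{-4}$. Hence $M(n,k)\ge(1-n^{-3})\,\Phi(q)B_n$, and part (i) supplies the upper bound. \qed
\end{proof}

When the rank is close to $n/2$, the relevant field is large and primes are dense enough to match the upper bound at every rank.

\begin{theorem}\label{thm:half}
Let $k=n/2-R$, where $R=o(n)$ and $R/\ln n\to\infty$. Then
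\[
M(n,k)=\Bigl(1-(2+o(1))\frac Rn\Bigr)B_n\enspace.
\]
\end{theorem}
\begin{proof}
Fix $\delta\in(0,1)$. For the upper bound, we consider every size $s$ in Corollary~\ref{cor:W}. If $|s-n/2|\le\delta R$, then $\beta_1=(s-k+1)/s\ge(2-2\delta-o(1))R/n$. The factor for $j=1$ in \eqref{eq:W} then gives $W(n,k,s)\le(1-(2-2\delta-o(1))R/n)B_n$. If $|s-n/2|>\delta R$, then for large $n$,
\[
W(n,k,s)\le\binom ns\le e^{-\Omega(\delta^2R^2/n)}B_n\le(1-2R/n)B_n\enspace.
\]

For the lower bound, let $s=\lfloor n/2\rfloor$ again. By the prime number theorem, there is a prime $q\sim n/(2(1+\delta)R)$. The number $\eta$ in Lemma~\ref{lem:linear} is the probability that a binomial variable with mean $s/q\sim(1+\delta)R$ is at most $s-k\le R$. Chernoff's inequality gives $\eta\le e^{-\Omega(\delta^2R)}=o(n^{-2})$. Moreover,
\[
\Phi(q)\ge1-\frac1{q-1}=1-(2+2\delta+o(1))\frac Rn\enspace.
\]
The theorem follows because $\delta$ is arbitrary. \qed
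\end{proof}

The same constants appear if we limit the number of hyperedges and leave the rank free. This is the question of how much a monotone CNF can grow when it is converted to a DNF. Let $h$ be the binary entropy function, and let $\theta(\gamma)=h(\gamma)-h(2\gamma)/2$ for $0<\gamma<1/2$. Then
\begin{equation}\label{eq:theta}
\binom n\ell\Big/\binom s\ell=2^{\theta(\gamma)n+o(n)}
\end{equation}
whenever $s$ is balanced and $\ell=\gamma n+o(n)$. The function $\theta$ is strictly increasing, since $\theta'(\gamma)=\log_2\frac{2-2\gamma}{1-2\gamma}>0$.

\begin{theorem}\label{thm:edges}
Let $q>1$ be real and let $\gamma=\gamma(q)$. Hypergraphs with $n$ vertices and at most $2^{\theta(\gamma)n+o(n)}$ hyperedges have at most $(\Phi(q)+o(1))B_n$ minimal transversals. Some sequence of such hypergraphs attains this bound if and only if $q$ is a prime power.
\end{theorem}
\begin{proof}
Fix $\varepsilon\in(0,1/2-\gamma)$, and call a hyperedge \emph{large} if its size exceeds $(\gamma+\varepsilon)n$. Let $e$ be a large hyperedge of size $\ell$, and let $s$ be any balanced size. The fraction of the $s$-sets $I$ with $|e\setminus I|=1$ is at most
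\[
\ell\binom s{\ell-1}\Big/\binom n{\ell-1}\le2^{-\theta(\gamma+\varepsilon)n+o(n)}\enspace.
\]
So only $o(B_n)$ sets $I$ satisfy $|e\setminus I|=1$ for some large $e$. Every other maximal independent set remains maximal when the large hyperedges are deleted. Letting $\varepsilon$ tend to $0$ slowly, we obtain a function $k=\gamma n+o(n)$ such that the hypergraphs have at most $M(n,k)+o(B_n)$ minimal transversals. Parts (i) and (iii) of Theorem~\ref{thm:main} give the upper bound and the necessity of the condition on $q$.

If $q$ is a prime power, apply Lemma~\ref{lem:linear} with $k=\lceil\gamma n+\sqrt{n\ln n}\,\rceil$. By Markov's inequality and \eqref{eq:theta}, the random hypergraph has at most $2^{\theta(\gamma)n+o(n)}$ hyperedges with probability at least $1-1/n$. No outcome has more than $B_n$ maximal independent sets. So some outcome with this few hyperedges has at least $(\Phi(q)-o(1))B_n$ of them. \qed
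\end{proof}

For example, $O(1.241^n)$ hyperedges suffice for $(\Phi(2)-o(1))B_n$ minimal transversals.

Vector spaces do not give ranks below $n/4$, because the smallest field has two elements. A different construction shows that a constant fraction of Sperner's bound can still be reached there.

\begin{theorem}\label{thm:threshold}
Let $k=k(n)\ge1$. Then $M(n,k)=\Omega(B_n)$ if and only if $k=\Omega(n)$.
\end{theorem}
\begin{proof}
The function $M(n,k)$ is non-decreasing in $k$, and $\Phi(q)\to0$ as $q\to1$. So Theorem~\ref{thm:main}(i) shows that $M(n,k)=o(B_n)$ along any subsequence on which $k=o(n)$.

Conversely, let $k\ge\gamma n$ for a constant $\gamma\in(0,1/4]$, and let $n$ be large. Put $z=\lfloor\gamma n/2\rfloor$. Partition $V$ into $b=\lceil4/\gamma\rceil$ blocks, each of size at most $z$. For every block $B$, every integer $0\le t\le|B|$ and every $z$-set $Z\subseteq V\setminus B$, \emph{mark} the triple $(B,t,Z)$ independently with probability
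\[
p_t=\frac12\binom{s-t}{z}^{-1}\enspace.
\]
For each marked triple, all sets $Z\cup A$ with $A\subseteq B$ and $|A|=t+1$ become hyperedges. The rank is at most $2z\le k$.

Fix a set $I$ of size $s$, and let $t_B=|I\cap B|$. The set $I$ is a maximal independent set if the following two events occur for every block $B$.
\begin{enumerate}
\item No triple $(B,t,Z)$ with $t<t_B$ and $Z\subseteq I\setminus B$ is marked.
\item Some triple $(B,t_B,Z)$ with $Z\subseteq I\setminus B$ is marked.
\end{enumerate}
Indeed, the first event says that $I$ contains no hyperedge arising from $B$. The second implies that $I$ blocks every vertex of $B\setminus I$.

There are $K=\binom{s-t_B}{z}$ choices of $Z$, and $Kp_{t_B-j}\le\frac12(1-z/s)^j$ for $1\le j\le t_B$. Since $1-p\ge e^{-2p}$ for $p\le1/2$, the first event has probability at least $e^{-s/z}$. The second has probability at least $1-e^{-1/2}>1/3$. The $2b$ events depend on disjoint sets of triples, so they are independent. The expected number of maximal independent sets is therefore at least $(e^{-s/z}/3)^b\,B_n=\Omega(B_n)$. \qed
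\end{proof}

\begin{thebibliography}{99}

\bibitem{CCGK}
M.~Cochefert, J.-F.~Couturier, S.~Gaspers, and D.~Kratsch.
Faster algorithms to enumerate hypergraph transversals.
In \emph{LATIN 2016}. arXiv:1510.05093.

\bibitem{dC83}
D.~de Caen.
Extension of a theorem of Moon and Moser on complete subgraphs.
\emph{Ars Combinatoria}, 16, 1983.

\bibitem{FGLS}
F.~V. Fomin, S.~Gaspers, D.~Lokshtanov, and S.~Saurabh.
Exact algorithms via monotone local search.
\emph{Journal of the ACM}, 66(2), 2019.

\bibitem{FR85}
P.~Frankl and V.~R\"odl.
Lower bounds for Tur\'an's problem.
\emph{Graphs and Combinatorics}, 1, 1985.

\bibitem{FK96}
M.~L. Fredman and L.~Khachiyan.
On the complexity of dualization of monotone disjunctive normal forms.
\emph{Journal of Algorithms}, 21(3), 1996.

\bibitem{GKPRST}
M.~Gurumukhani, D.~Kleber, R.~Paturi, C.~Rosin, M.~Saks, and N.~Talebanfard.
The exact complexity of Majority in depth-three circuits with bottom fan-in three.
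arXiv:2601.04072, 2026.

\bibitem{GPPST}
M.~Gurumukhani, R.~Paturi, P.~Pudl\'ak, M.~Saks, and N.~Talebanfard.
Local enumeration and majority lower bounds.
In \emph{CCC 2024}.

\bibitem{KKW}
Y.~Kobayashi, K.~Kurita, and K.~Wasa.
An ETH-based quasipolynomial lower bound for Dualization.
arXiv:2610.11473, 2026.

\bibitem{LR26}
V.~Lecomte and P.~Ramakrishnan.
Optimal shallow circuits for Majority.
arXiv:2609.34029, 2026.

\bibitem{LT08}
Z.~Lonc and M.~Truszczy\'nski.
On the number of minimal transversals in 3-uniform hypergraphs.
\emph{Discrete Mathematics}, 308, 2008.

\bibitem{Lu66}
D.~Lubell.
A short proof of Sperner's lemma.
\emph{Journal of Combinatorial Theory}, 1, 1966.

\bibitem{MM60}
R.~E. Miller and D.~E. Muller.
A problem of maximum consistent subsets.
IBM Research Report RC-240, 1960.

\bibitem{MRW}
P.~B. Miltersen, J.~Radhakrishnan, and I.~Wegener.
On converting CNF to DNF.
\emph{Theoretical Computer Science}, 347, 2005.

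\bibitem{MM65}
J.~W. Moon and L.~Moser.
On cliques in graphs.
\emph{Israel Journal of Mathematics}, 3, 1965.

\bibitem{Ni02}
J.~M. Nielsen.
On the number of maximal independent sets in a graph.
BRICS Report RS-02-15, 2002.

\bibitem{Ox11}
J.~Oxley.
\emph{Matroid Theory}. Second edition, Oxford University Press, 2011.

\bibitem{PPZ}
R.~Paturi, P.~Pudl\'ak, and F.~Zane.
Satisfiability coding lemma.
\emph{Chicago Journal of Theoretical Computer Science}, 1999.

\bibitem{Pi25}
O.~Pikhurko.
Constructions of Tur\'an systems that are tight up to a multiplicative constant.
\emph{Advances in Mathematics}, 464, 2025.

\bibitem{Ra97}
J.~Radhakrishnan.
An entropy proof of Bregman's theorem.
\emph{Journal of Combinatorial Theory, Series A}, 77, 1997.

\bibitem{Sp28}
E.~Sperner.
Ein Satz \"uber Untermengen einer endlichen Menge.
\emph{Mathematische Zeitschrift}, 27, 1928.

\bibitem{VY08}
O.~Veblen and J.~W. Young.
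A set of assumptions for projective geometry.
\emph{American Journal of Mathematics}, 30, 1908.

\bibitem{YME}
H.~P. Young, U.~S.~R. Murty, and J.~Edmonds.
Equicardinal matroids and matroid-designs.
In \emph{Proceedings of the Second Chapel Hill Conference on Combinatorial Mathematics and its Applications}, 1970.

\end{thebibliography}

\end{document}
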